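\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}

\newcommand\bM{\mathbb M}
\newcommand\bB{\mathbb B}
\newcommand\bZ{\mathbb Z}
\newcommand\bF{\mathbb F}
\newcommand\rU{\mathrm U}
\newcommand\rO{\mathrm O}
\newcommand\Co{\mathrm{Co}}
\newcommand\Fi{\mathrm{Fi}}
\newcommand\Suz{\mathrm{Suz}}
\newcommand\HN{\mathrm{HN}}
\newcommand\Es{{}^2\!E_6(2)}
\newcommand\cl[1]{\mathrm{#1}}
\DeclareMathOperator\homology{H}
\renewcommand\H{\homology}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Alt{Alt}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Rep{Rep}
\DeclareMathOperator\Vect{Vect}
\DeclareMathOperator\lcm{lcm}

\title{The Moonshine anomaly on large subgroups of the Monster}
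\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Johnson-Freyd proved that the anomaly of the Monster $\bM$ acting on the moonshine module $V^\natural$ has order $24$. This paper finds the order of its restriction to each of the nineteen maximal subgroups of order greater than $10^{10}$, and to the centralizer of each element of prime order. It then determines, for every even $k$, the largest subgroup of $\bM$ that can be gauged in $(V^\natural)^{\otimes k}$. This subgroup is unique up to conjugacy, and is one of $\bM$, $2.\bB$, $3.\Fi_{24}$, $2^2.\Es{:}2$ and $S_3\times \Fi_{23}$.
\end{abstract}
\maketitle

\section{Introduction}

The action of the Monster on $V^\natural$ has an anomaly $\omega^\natural\in\H^3(\bM,\rU(1))$. For a subgroup $H\subset\bM$, let $o(H)$ be the order of $\omega^\natural|_H$. Anomalies add under tensor product, so the diagonal action of $H$ on $(V^\natural)^{\otimes k}$ can be gauged exactly when $o(H)$ divides $k$. Johnson-Freyd \cite[Theorem~1]{JF} proved that $o(\bM)=24$. At the other extreme, the values of $o$ on cyclic subgroups are visible in the tables of Conway and Norton \cite{CN}. This paper computes $o$ on the large subgroups in between.

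\begin{theorem}\label{orders}
On the maximal subgroups of $\bM$ of order greater than $10^{10}$, the order of $\omega^\natural$ is as follows.
$$\begin{array}{l|c||l|c}
H & o(H) & H & o(H)\\ \hline
2.\bB & 8 & 3^8.O_8^-(3).2 & 12\\
2^{1+24}.\Co_1 & 24 & (D_{10}\times\HN).2 & 4\\
3.\Fi_{24} & 6 & (3^2{:}2\times O_8^+(3)).S_4 & 12\\
2^2.\Es{:}S_3 & 12 & 3^{2+5+10}.(M_{11}\times 2S_4) & 12\\
2^{10+16}.O_{10}^+(2) & 8 & 3^{3+2+6+6}{:}(L_3(3)\times SD_{16}) & 12\\
2^{2+11+22}.(M_{24}\times S_3) & 24 & 5^{1+6}{:}2J_2{:}4 & 12\\
3^{1+12}.2\Suz.2 & 24 & (7{:}3\times\mathrm{He}){:}2 & 6\\
2^{5+10+20}.(S_3\times L_5(2)) & 24 & (A_5\times A_{12}){:}2 & 2\\
S_3\times\mathrm{Th} & 24 & 5^{3+3}.(2\times L_3(5)) & 4\\
2^{3+6+12+18}.(L_3(2)\times 3S_6) & 24 & &
\end{array}$$
On the centralizer $C(g)$ of an element of prime order, it is
$$\begin{array}{c|ccccccccccccccc}
g&\cl{2A}&\cl{2B}&\cl{3A}&\cl{3B}&\cl{3C}&\cl{5A}&\cl{5B}&\cl{7A}&\cl{7B}&\cl{11A}&\cl{13A}&\cl{13B}&\cl{17A}&\cl{19A}&\cl{31AB}\\ \hline
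o&8&24&6&24&24&4&12&6&8&2&12&4&2&3&3
\end{array}$$
and it is $1$ for the remaining classes of prime order.
\end{theorem}

Johnson-Freyd's theorem says that all of $\bM$ can be gauged in $(V^\natural)^{\otimes k}$ if and only if $24\mid k$. Our second result says how much of $\bM$ can be gauged for the other even values of $k$.

\begin{theorem}\label{largest}
Let $k$ be even. Among all subgroups $H\subset\bM$ with $k\omega^\natural|_H=0$, those of largest order form a single conjugacy class:
$$\begin{array}{c|ccccc}
\gcd(k,24)&24&8&6\text{ or }12&4&2\\ \hline
H&\bM&2.\bB&3.\Fi_{24}&2^2.\Es{:}2&S_3\times\Fi_{23}
\end{array}$$
\end{theorem}

By \cite{Ost}, the index of this $H$ is the least possible number of simple objects in a nonzero module category over $\Vect^{k\omega^\natural}[\bM]$. For the four proper subgroups the indices are roughly $9.7\times10^{19}$, $1.1\times10^{29}$, $1.3\times10^{30}$ and $3.3\times10^{34}$.

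Section~\ref{tools} collects general facts about anomalies, and Section~\ref{proofs} contains the proofs. The prime $3$ is treated in Section~\ref{three}, and the subgroups with $8\mid o(H)$ are found in Section~\ref{eight}. The main work is to separate the values $2$, $4$ and $8$ on subgroups with large Sylow $2$-subgroups. Section~\ref{fischer} does this for $3.\Fi_{24}$, by comparing two copies of the Leech lattice with two copies of the Niemeier lattice of type $A_{24}$. Section~\ref{filtration} locates $2\omega^\natural$ and $4\omega^\natural$ in the spectral sequence for $2^{1+24}.\Co_1$, and applies the result to $\Es$ and $\HN$. Section~\ref{remaining} finishes Theorem~\ref{orders}, and Section~\ref{largest proof} deduces Theorem~\ref{largest}. We do not determine the largest gaugeable subgroup for odd $k$, nor do we treat the smaller maximal subgroups. Section~\ref{remarks} gives a partial result for odd $k$.

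Much of the method comes from \cite{JF}: the use of T-duality with the Leech lattice, the quaternion group of order $16$, and the study of the spectral sequence for $2^{1+24}.\Co_1$. The entry of Theorem~\ref{orders} for that last group is already implicit there. Johnson-Freyd and Treumann \cite{JFT} computed $\H^3(G,\rU(1))$ for most sporadic groups $G$. They obtained partial results for $\HN$, $\mathrm{Th}$, $\Fi_{23}$ and $\Fi_{24}'$, and they used restrictions of $\omega^\natural$ to give lower bounds. We quote several cohomology groups from \cite{JF,JFT,DSE}, but make no new computer calculations.

\subsection{Notation and conventions}

Groups and conjugacy classes have their ATLAS names \cite{ATLAS}. We use the ATLAS without further comment for maximal subgroups, Schur multipliers, centralizers and power maps; for the subgroups of $\bM$ see also \cite{Wil,Nor,DLP}. The quaternion group of order $n$ is $Q_n$. We abbreviate $\H^j(G,\rU(1))$ to $\H^j(G)$, and write $o_p(H)$ for the $p$-part of $o(H)$. Since $o(\bM)=24$, only $p=2$ and $p=3$ matter.

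The Leech lattice is $\Lambda$, and $E=\Lambda/2\Lambda$ carries the quadratic form $q(\lambda)=\frac12(\lambda,\lambda)$, with polarization $b$. We fix $z\in\cl{2B}$ and write $C=C(z)=Q.\Co_1$, where $Q=2^{1+24}$ and $Q/\langle z\rangle=E$.

\section{Anomalies and their restrictions}\label{tools}

\subsection{Foundations and T-duality}\label{tduality}

We work with vertex operator algebras; only $V^\natural$, lattice algebras and their tensor products and orbifolds occur. Let a finite solvable group $G$ act faithfully on a holomorphic $V$. Then $V^G$ is regular \cite{CM}, and its category of modules is the Drinfeld center of $\Vect^{\omega_V}[G]$, with the submodules of $V$ generating the subcategory $\Rep(G)$ \cite{Kir,DNR}. The class $\omega_V\in\H^3(G)$ is compatible with restriction and additive under tensor product \cite{EG,DNR}. For a general finite group it is assembled from the Sylow subgroups, and for an unfaithful action it is defined by pullback. The paper \cite{JF} uses conformal nets. In the present setting $24\omega^\natural=0$ follows by applying \cite{JFG} to Sylow subgroups, and the matching lower bound reappears in Sections~\ref{three} and~\ref{eight}.

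We need the following form of the T-duality of \cite[\S2.3]{JF}, in which the gauged subgroup need not be cyclic.

\begin{lemma}\label{T}
Let $V$ and $V'$ be holomorphic, and let $A\subset\Aut(V)$ and $A'\subset\Aut(V')$ be finite abelian groups with $V^A=V'^{A'}=U$. Assume that $U$ is the only irreducible $U$-module occurring in both $V$ and $V'$. If a finite group $G$ acts on $V$ and on $V'$, preserving $U$ and with the same action on $U$, then $\omega_V=\omega_{V'}$ in $\H^3(G)$.
\end{lemma}

\begin{proof}
We may assume that $G$ is a $p$-group. Let $J$ be its image in $\Aut(U)$, and let $\Gamma=A.J$ and $\Gamma'=A'.J$ be the groups of all extensions of elements of $J$ to $V$ and to $V'$. Let $\mathcal C$ be the category of $U^J$-modules. It is the center of both $\Vect^{\omega_V}[\Gamma]$ and $\Vect^{\omega_{V'}}[\Gamma']$, so $\mathcal C\boxtimes\mathcal C^{\mathrm{rev}}$ is the center of $\Vect^{\omega_V-\omega_{V'}}[\Gamma\times\Gamma']$.

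An object of $\Rep(\Gamma)\cap\Rep(\Gamma')\subset\mathcal C$ induces up to a multiple of $U$, by hypothesis, and so lies in $\Rep(J)$. Hence the trivially graded part of the canonical Lagrangian algebra $\bigoplus_X X\boxtimes X^*$ is the algebra of functions on $J=(\Gamma\times\Gamma')/(\Gamma\times_J\Gamma')$. By the classification in \cite[\S3]{DS}, a Lagrangian algebra whose trivially graded part is the algebra of functions on the cosets of a subgroup trivializes the cocycle on that subgroup. So $\omega_V-\omega_{V'}$ vanishes on $\Gamma\times_J\Gamma'$, to which $G$ maps.
\end{proof}

Let $g\in\Co_0$ have prime order $p$ and no fixed vectors, and let $\hat g\in\Aut(V_\Lambda)$ be a lift of order $p$. The orbifold of $V_\Lambda$ by $\hat g$ is $V^\natural$, and the dual automorphism has class $p\cl B$ \cite{FLM,ALY}. The centralizers $C(\hat g)$ and $C(p\cl B)$ induce the same group on the common subalgebra \cite[\S3.2]{JF}. Lemma~\ref{T} now has two consequences.

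For odd $p$, each $2$-subgroup of the centralizer of $g$ in $\Co_0$ lifts to $C(\hat g)$, and corresponds to an isomorphic subgroup of $C(p\cl B)$ with the same anomaly.

For $p=2$, the group $C(\hat g)$ is $\rO(\hat\Lambda)=E.\Co_0$, the group of automorphisms of the double cover $\hat\Lambda$ that lie over isometries. The classes $\omega^\natural$ and $\omega_\Lambda:=\omega_{V_\Lambda}$ have the same pullback to
$$\tilde C=C\times_{\Co_1}\Co_0=Q.\Co_0 .$$
There is a $\tilde C$-equivariant surjection $\hat\Lambda\to Q$ covering $\Lambda\to E$ \cite{FLM}.

\subsection{Small subgroups}

Let $x\in\Aut(V)$ have order $m$, and let $\rho$ be the conformal weight of the irreducible $x$-twisted module. Then $m^2\rho$ is an integer, and the anomaly of $\langle x\rangle$ has the same order as $m^2\rho\in\bZ_m$ \cite{EMS,EG}. Suppose that $x\in\Aut(V_\Lambda)$ covers an isometry $g$ with eigenvalues $e^{2\pi i\theta_j}$, $0\le\theta_j<1$, and acts on $e^\lambda$, for $\lambda\in\Lambda^g$, by $e^{2\pi i(s,\lambda)}$, where $s\in\Lambda^g\otimes\mathbb Q$. Then \cite[\S5.4]{Mol}
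\begin{equation}\label{weight}
\rho=\tfrac14\sum_j\theta_j(1-\theta_j)+\min\bigl\{\tfrac12(\mu,\mu):\mu\in s+(\Lambda^g)^*\bigr\}.
\end{equation}
For $x\in\bM$, the number $o(\langle x\rangle)$ is the order of the multiplier of the McKay--Thompson series \cite[\S2.1]{JF}, which is the integer $h$ in the symbol $n|h$ of \cite{CN,Bor}. The classes of prime power order with $h>1$ are
$$\cl{3C}\ \ (h=3),\qquad \cl{4B},\cl{4D},\cl{8B},\cl{8D},\cl{16A},\cl{32B}\ \ (h=2),\qquad\cl{8C},\cl{8F}\ \ (h=4).$$

By restriction and transfer, if $K\subset H$ then $o(K)$ divides $o(H)$, which divides $[H:K]\,o(K)$. In particular $o_p(H)$ depends only on a Sylow $p$-subgroup. We use this constantly. We also use the standard fact that $\H^3(G)$ is detected on cyclic subgroups when $G$ is $D_8$ or is abelian of rank at most two.

\begin{lemma}\label{small}
Let $P\subset\bM$.
\begin{enumerate}
\item If $P$ is $D_8$ or $4\times4$, then $o(P)\le2$. If $P$ is $SD_{16}$, $SD_{16}\times SD_{16}$ or $2\times(4\wr2)$, then $o(P)\le4$.
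\item If $P$ is $\bZ_8$ or $Q_8$ and its involution has class $\cl{2A}$, then $o(P)=4$.
\item If $P\subset C(p\cl B)$, with $p$ odd, is $Q_8$ or $Q_{16}$ and its involution corresponds to $-1\in\Co_0$, then $o(P)=|P|/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim of (1) follows from the list above. Transfer then gives $o\le4$ on $SD_{16}$ and on $4\wr2$. In the K\"unneth formulas for the two products, the mixed terms have exponent $2$.

The restriction from $\H^3(Q_{2m})=\bZ_{2m}$ to $\H^3(\bZ_m)=\bZ_m$ is onto. So $o(Q_{2m})=2\,o(\bZ_m)$ whenever $o(\bZ_m)>1$. In (2), the elements of orders $4$ and $8$ have classes $\cl{4B}$ and $\cl{8C}$. In (3), an element of order $m=|P|/2$ has only primitive $m$th roots of unity as eigenvalues, and \eqref{weight} gives $m^2\rho=18$ for $m=4$ and $m^2\rho=66$ for $m=8$.
\end{proof}

\subsection{Spectral sequences}

For an extension $H=R.K$, the Lyndon--Hochschild--Serre spectral sequence has $E_2^{i,j}=\H^i(K,\H^j(R))$. It filters $\H^3(H)$ by subgroups $F^1\supset F^2\supset F^3$, where $F^1$ is the kernel of restriction to $R$ and $F^3$ consists of the classes inflated from $K$. No differential hits $E^{1,2}$. So a class in $F^1$ has a well-defined \emph{leading term} in $E_2^{1,2}$, which vanishes exactly when the class lies in $F^2$.

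Suppose that $R$ is an elementary abelian $2$-group and that the extension has class $u\in\H^2(K,R)$. Then $\H^2(R)$ is the space $\Alt(R)$ of alternating forms. For an invariant form $\beta$, regarded as a map $R\to R^*$, the differential is \cite{CV}
\begin{equation}\label{d2}
d_2^u(\beta)=d_2^0(\beta)+\beta_*u\in\H^2(K,R^*).
\end{equation}
Here $d_2^0$ is the differential of the split extension, which is zero if $K$ acts trivially.

\begin{lemma}\label{split}
Let $H=R{:}K$ with $R$ perfect.
\begin{enumerate}
\item If $H\subset\bM$ and the $p$-part of the Schur multiplier of $R$ has exponent $e$, then $o_p(H)$ divides $\lcm(e\,o_p(R),o_p(K))$.
\item Let $R=R_1\times R_2$ and $|K|=2$. If $K$ normalizes both factors, then $\H^3(H)$ is detected on $R_1K$ and $R_2K$. If $K$ swaps them, it is detected on $R_1$ and $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\H^1(R)=0$ we have $F^2=F^3$, and this group restricts injectively to $K$. Part (1) follows because $e$ kills the $p$-part of $E_2^{1,2}$. In (2), $\H^j(R)=\H^j(R_1)\oplus\H^j(R_2)$ for $j=2,3$. So $E_2^{1,2}$ is the sum of the corresponding groups for $R_1K$ and $R_2K$ in the first case, and is zero in the second.
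\end{proof}

\section{Proof of Theorems~\ref{orders} and~\ref{largest}}\label{proofs}

\subsection{The prime \emph{p} = 3}\label{three}

\begin{lemma}\label{baby3}
$o_3(2.\bB)=1$.
\end{lemma}

\begin{proof}
At the prime $3$ we may replace $2.\bB$ by $\bB$, and then by its subgroup $R.U_4(2)$ with $R=3^{1+8}.2^{1+6}$, which contains a Sylow $3$-subgroup. Let $W$ be the dual of $3^8$. By \cite[\S3.2]{JFT}, the groups $\H^j(3^{1+8})$ for $j=1,2,3$ are, respectively, $W$, the quotient of $\bigwedge^2W$ by the symplectic form, and a quotient of $\Sym^2W\oplus\bigwedge^3W$. The group $2^{1+6}$ acts absolutely irreducibly on $W$, with its center acting by $-1$, so none of these modules has invariants. Hence the $3$-part of $\omega^\natural$ is inflated from a class $\xi$ on $U_4(2)$.

The Sylow $3$-subgroup of $U_4(2)$ is $3\wr3\subset3^3{:}S_4$. Its third homology is generated by the images of $\H_3(3^3)$ and $\H_3(\bZ_3)$, because $\H_1(3^3)$ and $\H_2(3^3)$ are free $\bF_3[\bZ_3]$-modules. The group $\H_3(3^3)$ is generated by classes from cyclic subgroups together with the class of the $3$-torus, and a transposition in $S_4$ negates the latter. So $\xi$ is detected on subgroups of order $3$.

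Each such subgroup lifts to $R.U_4(2)$. Indeed, the centralizer of the central involution of $2^{1+6}$ is $(3\times 2^{1+6}).U_4(2)$, and the Schur multiplier of $U_4(2)$ has order $2$. No element of class $\cl{3C}$ commutes with one of class $\cl{2A}$. So the lifts are nonanomalous, and $\xi=0$.
\end{proof}

We will use the group $C(\cl{13A})=13\times L_3(3)$ several times. The power maps of $\cl{26A}$, $\cl{39A}$ and $\cl{39B}$ show that the involutions of $L_3(3)$ have class $\cl{2A}$, the transvections have class $\cl{3A}$, and the other elements of order $3$ have class $\cl{3C}$. Moreover, $|C(\cl{13B})|$ is divisible by neither $9$ nor $16$. Consequently:
\begin{itemize}
\item[($*$)] If a $\cl{3A}$-pure group $\Pi\cong3^2$ commutes with an element of order $13$, then that element has class $\cl{13A}$, and the normalizer of $\Pi$ in the corresponding $L_3(3)$ is $\Pi{:}\mathrm{GL}_2(3)$.
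\end{itemize}

\begin{lemma}\label{threeparts}
The $3$-parts of the entries in Theorem~\ref{orders} are correct.
\end{lemma}

\begin{proof}
The group $C(\cl{3B})$ and the four maximal subgroups with normal subgroups $3^{1+12}$, $3^8$, $3^{2+5+10}$ and $3^{3+2+6+6}$ contain Sylow $3$-subgroups of $\bM$. For the other entries divisible by $3$ we exhibit an element of class $\cl{3C}$.
\begin{itemize}
\item The classes $\cl{3C}$, $\cl{6F}$, $\cl{15D}$, $\cl{21C}$, $\cl{39B}$, $\cl{57A}$ and $\cl{93AB}$ give such elements in the centralizers, and hence the normalizers, of $\cl{3C}$, $\cl{2B}$, $\cl{5B}$, $\cl{7A}$, $\cl{13A}$, $\cl{19A}$ and $\cl{31AB}$. The group $2^{5+10+20}.(S_3\times L_5(2))$ also has elements of order $93$.
\item Both $C(\cl{3A})$ and $N(\cl{3A}^2)=(3^2{:}2\times O_8^+(3)).S_4$ contain a Sylow $3$-subgroup of $L_3(3)$, the latter by ($*$).
\item In $C(\cl{19A})=19\times A_5$, an element of class $\cl{3C}$ normalizes a $\cl{2A}$-pure four-group. Such four-groups are all conjugate, with normalizer $2^2.\Es{:}S_3$.
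\item An element of order $3$ in $C$ with trace $0$ on $\Lambda$ has class $\cl{3C}$ \cite[\S3.2]{JF}. The coordinate permutations of cycle shape $3^8$ give such elements in $2^{2+11+22}.(M_{24}\times S_3)$.
\item The group $2^{3+6+12+18}.(L_3(2)\times3S_6)$ contains $7\times3^{1+2}$. Since $27\nmid|C(\cl{7B})|$, the second factor is a Sylow subgroup of $C(\cl{7A})$.
\end{itemize}

We turn to the entries prime to $3$. The subgroups $\HN$, $A_{12}$ and $M_{12}\subset C(\cl{11A})$ each centralize an involution of class $\cl{2A}$. So does a Sylow $3$-subgroup of $2^{10+16}.O_{10}^+(2)$, because the normal subgroup $2^{10}$ contains exactly $496$ such involutions. Lemma~\ref{baby3} applies to these groups. The first factor of $A_5\times A_{12}$ has type $(\cl{2A},\cl{3A},\cl{5A})$, so Lemma~\ref{split}(2) handles $(A_5\times A_{12}){:}2$. The remaining centralizers have Sylow $3$-subgroups of order at most $9$, and contain no element of class $\cl{3C}$.

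This leaves $5^{3+3}.(2\times L_3(5))$. Let $S$ be the preimage of a vector stabilizer $5^2{:}\mathrm{SL}_2(5)\subset L_3(5)$. It lies in $C(\cl{5B})=5^{1+6}{:}2J_2$ and contains a Sylow $5$-subgroup. Its image in $J_2$ is nonsolvable and centralizes a subgroup of order $5$, so that image is $5\times A_5$. An element of order $3$ in $5\times A_5$ has centralizer $3.A_6$ in $J_2$. Since $27$ does not divide $|C(\cl{15D})|=9000$, the elements of order $3$ in $S$ are not of class $\cl{3C}$.
\end{proof}

\subsection{Subgroups on which the order is divisible by 8}\label{eight}

\begin{lemma}\label{eightlemma}
$o_2(H)=8$ whenever $H$ contains a Sylow $2$-subgroup of $\bM$, or the centralizer of an element of class $\cl{2A}$, $\cl{3B}$, $\cl{3C}$ or $\cl{7B}$.
\end{lemma}

\begin{proof}
As in \cite[\S3.3]{JF}, the group $2A_7\subset C(\cl{7B})$ contains a $Q_{16}$ to which Lemma~\ref{small}(3) applies. In $N(\cl{7B})=7^{1+4}{:}(3\times2S_7)$ this $Q_{16}$ commutes with a Frobenius group $7{:}3$. Its involution has class $\cl{2B}$, so we may assume $7{:}3\subset C$. The elements of order $7$ fix no vector of $\Lambda$, since $C(\cl{7B})$ does not contain $2^{1+6}$. The elements of order $3$ permute their eigenspaces freely, and so have trace $0$ and class $\cl{3C}$.

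Next, $\Co_0$ contains $2A_6\times U_3(3)$, acting as a tensor product of representations of degrees $4$ and $6$. A central element $w$ of a Sylow $3$-subgroup of $U_3(3)$ has trace $-12$, so it fixes no vector. It commutes with an involution $t\in U_3(3)$, of trace $-8$. Thus $C(\cl{3B})$ contains a copy of $Q_{16}\times\langle t\rangle$, and $o(Q_{16})=8$ by Lemma~\ref{small}(3). The three involutions of this product have traces $-24$, $-8$ and $8$, so no two are conjugate in $C(\cl{3B})$. Their products with the central element of order $3$ therefore represent all three classes $\cl{6B}$, $\cl{6D}$, $\cl{6E}$ that square to $\cl{3B}$. The cube of $\cl{6D}$ is $\cl{2A}$, so $Q_{16}$ centralizes an involution of class $\cl{2A}$.
\end{proof}

This accounts for every entry of Theorem~\ref{orders} that is divisible by $8$.

\subsection{The Fischer group}\label{fischer}

\begin{proposition}\label{fi}
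$o_2(3.\Fi_{24})=o_2(3.\Fi_{24}')=2$.
\end{proposition}

\begin{proof}
The class $\cl{12C}$ powers to $\cl{3A}$ and $\cl{4B}$, which gives the lower bound.

In Conway's construction \cite{Con}, $C$ contains the group $\Gamma=2^{12}.M_{24}$ of standard automorphisms of the Parker loop. This group normalizes the subgroup generated by the triality element, and its order is divisible by $2^{22}$. So that element has class $\cl{3A}$, and $\Gamma$ contains a Sylow $2$-subgroup of $3.\Fi_{24}$. The image of $\Gamma$ in $\Co_1$ is the group $M_{24}$ of coordinate permutations, which lifts to $\Co_0$. Thus $\Gamma$ lifts to $\tilde C$, and it suffices to show that $6\omega_\Lambda=0$ on $\Gamma$.

\emph{Step 1: two invariant splittings.} The group $\Gamma\cap Q$ is the Golay cocode. It maps isomorphically onto the totally singular subspace of $E$ spanned by the $24$ vectors $\lambda_i=(-3,1^{23})/\sqrt8$. Let $\Lambda_0\subset\Lambda$ be the preimage of that subspace. The preimage of $\Gamma\cap Q$ in $\hat\Lambda$ is a $\Gamma$-invariant splitting of $\hat\Lambda$ over $\Lambda_0$.

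The lattice $N=\Lambda_0/\sqrt2$ is even and unimodular. The vectors $\alpha_i=\lambda_i/\sqrt2$ have norm $2$ and mutual inner products $1$. They span a root lattice $A_{24}$ of index $5$, and so form a basis of $N/2N$. The group $S_{24}$ permuting them lies in the Weyl group and preserves $N$. Let $\gamma_1,\dots,\gamma_{24}$ be the generators of the Clifford algebra. We take for $\hat N$ the pullback along $N\to N/2N$ of the group generated by the $\gamma_i$. Permuting the $\gamma_i$ gives an action of $S_{24}$ on $\hat N$, and hence on $V_N$.

The sublattice $\sqrt2\Lambda\subset N$ is the preimage of the Golay code in $N/2N$. Since $\Co_0$ is perfect with trivial Schur multiplier, its monomial subgroup $2^{12}{:}M_{24}$ lifts to $\mathrm{Spin}(24)$. The lift of the sign change on a codeword $d$ is $\pm\prod_{i\in d}\gamma_i$. These lifts give an $M_{24}$-invariant splitting of $\hat N$ over $\sqrt2\Lambda$.

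\emph{Step 2: doubling.} Put
$$L=\Lambda\oplus\Lambda,\qquad L'=\Bigl\{\tfrac1{\sqrt2}(x+y,\,x-y):x,y\in N\Bigr\}\cong N\oplus N.$$
Let $\Gamma$ act diagonally on $V_L=V_\Lambda^{\otimes2}$, and diagonally through $M_{24}$ on $V_{L'}=V_N^{\otimes2}$. We have
$$L\cap L'=\{(a,a):a\in\Lambda\}\oplus\{(n,0):n\in\Lambda_0\}.$$
In the coordinates $(x,y)$, the first summand is $\sqrt2\Lambda\oplus0$ and the second is the diagonal copy of $N$. Over a diagonal, the double cover has the canonical splitting $a\mapsto(\hat a,\hat a)$. Together with Step~1, this shows that each of $\hat L$ and $\hat L'$ has a $\Gamma$-invariant splitting over each summand. In both, commutators between the two summands are given by the inner product. So $\hat L$ and $\hat L'$ are $\Gamma$-equivariantly isomorphic over $L\cap L'$, and the two actions of $\Gamma$ agree on $V_{L\cap L'}$. Lemma~\ref{T} gives $2\omega_\Lambda=2\omega_{V_N}$ on $\Gamma$.

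\emph{Step 3: the symmetric group.} The group $\H^3(S_{24})\cong\bZ_{12}\oplus\bZ_2^2$ is generated by classes of order $2$ together with the Pontryagin class $p_1$ of the permutation representation \cite[Theorem~7.1]{Tho}. On $M_{24}$ that representation is spin, so $p_1$ is divisible by $2$ in $\H^3(M_{24})\cong\bZ_{12}$ \cite{DSE}. Hence $6\omega_{V_N}=0$ on $M_{24}$, and $6\omega_\Lambda=0$ on $\Gamma$.
\end{proof}

\subsection{The classes $2\omega^\natural$ and $4\omega^\natural$ on $2^{1+24}.\Co_1$}\label{filtration}

In this section $\omega^\natural$ and $\omega_\Lambda$ denote the $2$-primary parts of these classes. We have $\H^1(Q)=E^*$ and $\H^2(Q)=\Alt(E)/b$. By \cite[\S3.5]{JF} and \cite[\S8.4]{JFT},
\begin{equation}\label{known}
\H^1(\Co_1,\Alt(E)/b)\cong\bZ_2,\qquad\H^2(\Co_1,E^*)\cong\bZ_2 .
\end{equation}
The second group is generated by $b_*v$, where $v$ is the class of the nonsplit extension $C/\langle z\rangle=E.\Co_1$ \cite{Iva}. To name the generator of the first, let $\delta$ be the connecting map of the sequence
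$$0\to\Alt(E)/b\to\{\text{bilinear forms on }E\}/b\to\{\text{quadratic forms on }E\}\to0 .$$
For a perfect group, a bilinear form that is invariant modulo $b$ is invariant. So $\delta q$ vanishes on a perfect group exactly when $q(x)=\beta(x,x)$ for some invariant bilinear form $\beta$. On an absolutely irreducible module such a $\beta$ would be a multiple of the alternating form $b$. Hence $\delta q\neq0$ on $\Co_1$.

\begin{proposition}\label{leading}
In the spectral sequence for $C=Q.\Co_1$, the class $2\omega^\natural$ lies in $F^1$ and has leading term $\delta q$. The class $4\omega^\natural$ lies in $F^2$ and is represented by a multiple of $b_*v$.
\end{proposition}

\begin{proof}
On $Q\subset\tilde C$ the anomaly is pulled back from $\H^3(E)$, which has exponent $2$. So $2\omega^\natural\in F^1$. By \eqref{known}, it remains only to show that the leading term of $2\omega^\natural$ is nonzero.

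Let $\eta\in\H^1(\Co_0,\Alt(E))$ be the leading term of $2\omega_\Lambda$ on $E.\Co_0$. Comparing on $\tilde C$, we see that the image of $\eta$ in $\H^1(\Co_0,\Alt(E)/b)$ is the inflation of the leading term of $2\omega^\natural$. The map between these two groups is injective because $\Co_0$ is perfect. So it suffices to show that $\eta\ne0$.

Let $g\in\Co_0$ be the sign change on a dodecad. Both of its eigenlattices are copies of $\sqrt2D_{12}^+$, of determinant $2^{12}$, so $E$ is a free $\bF_2\langle g\rangle$-module. The extension $E.\langle g\rangle$ therefore splits and has $E_2^{2,1}=0$. If $\eta$ were zero, the restriction of $2\omega_\Lambda$ to $E.\langle g\rangle$ would be inflated from $\langle g\rangle$. It would then vanish, since it vanishes on a complement.

On the other hand, the lifts of $g$ to $\rO(\hat\Lambda)$ realize every $s\in\frac12(\Lambda^g)^*=D_{12}^+/\sqrt8$. For $s=d/\sqrt8$, formula \eqref{weight} gives $16\rho\equiv12+(d,d)$ modulo $2$. The lattice $D_{12}^+$ is odd. So some lift has $16\rho$ odd; it has order $4$, and its anomaly has order $4$. Thus $2\omega_\Lambda\neq 0$ on $E.\langle g\rangle$, and $\eta\neq0$.
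\end{proof}

Let $H\subset C$ contain $z$. Put $R=H\cap Q$, $E'=R/\langle z\rangle$ and $K=H/R$, and let $v'\in\H^2(K,E')$ be the class of $H/\langle z\rangle$. Let $q'$ and $b'$ be the restrictions of $q$ and $b$ to $E'$. By naturality, in the spectral sequence for $H=R.K$ the leading term of $2\omega^\natural$ is the image of $\delta q'$, and $4\omega^\natural$ is represented by a multiple of $b'_*v'$. We apply this to two subgroups.

\begin{proposition}\label{e6}
$o_2(2^2.\Es)=o_2(2^2.\Es{:}S_3)=4$.
\end{proposition}

\begin{proof}
Let $A\subset Q$ be a four-group lying over three minimal vectors with sum zero. It is $\cl{2A}$-pure. Its normalizer in $C$ is $R.U_6(2).S_3$ with $R=A\times2^{1+20}$, and has odd index in $N(A)=2^2.\Es{:}S_3$. Let $X=R.U_6(2)$ be the centralizer of $A$ in $C$. Then $X/A=2^{1+20}{:}U_6(2)$ is the long root parabolic subgroup of $\Es$. The radical of $E'$ is the image of $A$, and the quotient $2^{20}$ is absolutely irreducible.

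\emph{Lower bound.} We have $\H^2(R)=\Alt(E')/b'$. If $2\omega^\natural|_X=0$, then $q'(x)=\beta(x,x)$ for some $U_6(2)$-invariant bilinear form $\beta$. Let $E''\subset E'$ be minimal among the submodules mapping onto $2^{20}$. It has no nonzero invariant linear form. So $\beta(r,-)$ and $\beta(-,r)$ vanish on $E''$ for each $r$ in the radical, and $\beta|_{E''}$ descends to $2^{20}$. There it must be alternating, although $q'\neq0$. This contradiction shows that $4\mid o(X)$.

\emph{Upper bound.} Let $H=R.K$ with $K=U_6(2){:}2$, a subgroup of odd index in $N(A)$. The group $H/A$ has a Levi complement, so the extension $2^{20}.K$ splits. As $b'$ factors through $2^{20}$, we get $b'_*v'=0$. Hence $4\omega^\natural|_H$ is inflated from a class $\xi\in\H^3(K)$.

Let $A.K\subset H$ be the preimage of the Levi complement. It centralizes an element of order $3$ lying over a long root subgroup $\mathrm{SL}_2(2)$. This element has class $\cl{3A}$, since $2^{18}$ divides $|A.K|$. By Proposition~\ref{fi}, $\xi$ inflates to zero on $A.K$.

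Finally, $\H^3(K)\to\H^3(A.K)$ is injective. The module $A$ is induced from the trivial module of $U_6(2)$, so $E_2^{1,1}=\H^1(K,A^*)=0$. If the extension splits over $U_6(2)$, then it splits over $K$ by Shapiro's lemma. Otherwise \eqref{d2}, restricted to $U_6(2)$, shows that $d_2$ is injective on $E_2^{0,2}=\Alt(A)$. In either case nothing hits $E^{3,0}$. Thus $\xi=0$.
\end{proof}

\begin{proposition}\label{hn}
$o_2(\HN)=o_2((D_{10}\times\HN).2)=4$.
\end{proposition}

\begin{proof}
The class $\cl{40A}$ powers to $\cl{5A}$ and $\cl{8C}$, which gives the lower bound. The subgroup $\HN{:}4$ has odd index in $(D_{10}\times\HN).2$, and $\HN$ has trivial Schur multiplier. By Lemma~\ref{split}(1) it suffices to bound $o_2(\HN)$.

Let $H=R.K$ be the centralizer of a $2$-central involution of $\HN$, which we may take to be $z$. We use the following facts about it \cite{Har}. We have $R=2^{1+8}$ and $K=A_5\wr2$. The subgroup $K_0=A_5\times A_5=\Omega_4^+(4)$ acts on $E'=\bF_4^2\otimes_{\bF_4}\bF_4^2$ in the natural way. The group $H$ contains an involution that swaps the two factors of $K_0$.

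Let $\phi$ be multiplication by a generator of $\bF_4^\times$. It commutes with $K_0$, is self-adjoint for $b'$, and satisfies $\phi^2+\phi=1$. The central extension $H\to H/\langle z\rangle$ shows that $d_2^{v'}(b')=0$. Over $K_0$, the map $\phi$ identifies the extensions with classes $v'$ and $\phi v'$, so \eqref{d2} gives
$$d_2^{v'}(\phi^*b')=\phi^*d_2^{\phi v'}(b')=\phi^*b'_*(\phi v'+v')=b'_*\bigl((\phi^2+\phi)v'\bigr)=b'_*v'.$$
Now pass to the spectral sequence for $R.K$. The group $K$ normalizes $\bF_4=\operatorname{End}_{K_0}(E')$, so it fixes the class of $\phi^*b'$ in $\H^2(R)=\Alt(E')/b'$. By the K\"unneth formula $\H^0(K_0,E')=\H^1(K_0,E')=0$, so $\H^2(K,E')$ restricts injectively to $K_0$. Hence $b'_*v'$ is a $d_2$-boundary over $K$ too, and $4\omega^\natural|_H$ is inflated from a $2$-primary class $\xi\in\H^3(K)$.

By Lemma~\ref{split}(2), $\xi$ is detected on the swap and on one factor $A_5$. It vanishes on the swap, which lifts to an involution. An element of order $3$ in the second factor fixes no nonzero vector of $E'$, so the centralizer of a lift of it contains a central extension $\langle z\rangle.A_5$ of the first factor. This group has Sylow $2$-subgroups of order $8$, so $4\omega^\natural$ vanishes on it, by transfer from $\langle z\rangle$. Inflation from $A_5$ to $\langle z\rangle.A_5$ is injective on $\H^3$, because $E_2^{1,1}=E_2^{0,2}=0$. Thus $\xi=0$.
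\end{proof}

\subsection{The remaining cases at \emph{p} = 2}\label{remaining}

\begin{lemma}
$o_2(H)=4$ for the four maximal subgroups with normal subgroups $3^{3+2+6+6}$, $3^{2+5+10}$, $3^2\times O_8^+(3)$ and $3^8$.
\end{lemma}

\begin{proof}
The first two groups have Sylow $2$-subgroup $SD_{16}\times SD_{16}$, so $o_2\le4$. In the first, the direct factor $SD_{16}$ commutes with an element of order $13$. It therefore lies in $C(\cl{13A})$, and Lemma~\ref{small}(2) gives $o_2=4$. The two groups are the normalizers of subgroups $3^3\supset3^2$ \cite{Wil}. Their intersection has index $13$ in the first, so $o_2=4$ for the second as well.

In the third group, apply ($*$) to an element of order $13$ of $O_8^+(3)$. This gives a subgroup $O_8^+(3){:}\mathrm{GL}_2(3)$ of odd index, and $o_2(\mathrm{GL}_2(3))=4$ by Lemma~\ref{small}. We have $o_2(O_8^+(3))\le2$ by Proposition~\ref{fi}, and the $2$-part of the Schur multiplier of $O_8^+(3)$ is $2^2$. Lemma~\ref{split}(1) gives $o_2=4$.

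Finally let $H=3^8.O_8^-(3).2$. The $2214$ nonsingular points of $3^8$ have class $\cl{3A}$, and form two orbits of length $1107$ under $O_8^-(3)$ \cite{Wil}. So a Sylow $2$-subgroup of $3^8.O_8^-(3)$ lies in $3.\Fi_{24}$, and $o_2(H)\le4$.

The stabilizer in $H$ of such a point is the maximal subgroup $3^8.O_7(3).2$ of $3.\Fi_{24}$, of index $2214$. So $H$ swaps the two orbits, and contains a similitude of multiplier $-1$. An element $g\in H$ of order $13$ fixes an anisotropic plane $\Pi$, and preserves two complementary totally singular subspaces of $\Pi^\perp$. The centralizer of $g$ in $H$ induces all four rotations of $\Pi$, since the spinor norm can be corrected by $-1$ on $\Pi^\perp$. It also induces a similitude of multiplier $-1$. Indeed, such similitudes of $3^8$ commuting with $g$ exist, and isometries of $\Pi$ move them into any prescribed coset of $\Omega_8^-(3)$ with that multiplier. The similitudes of $\Pi$ form a group $SD_{16}$, in which the isometries form $D_8$. By ($*$), $H$ therefore contains a subgroup $\bZ_8$ or $Q_8$ of $C(\cl{13A})$, and Lemma~\ref{small}(2) applies.
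\end{proof}

\begin{lemma}
$o_2(H)=4$ for $5^{3+3}.(2\times L_3(5))$, $C(\cl{5B})$ and $N(\cl{5B})$. Also $o_2(H)=2$ for $C(\cl{7A})$, $N(\cl{7A})$ and $(A_5\times A_{12}){:}2$.
\end{lemma}

\begin{proof}
The group $S$ in the proof of Lemma~\ref{threeparts} has Sylow $2$-subgroup $Q_8$ and image $5\times A_5$ in $J_2$. So the involution of $Q_8$ is central in $2J_2$, and $o(Q_8)=4$ by Lemma~\ref{small}(3). With Lemma~\ref{small}(1), this settles $5^{3+3}.(2\times L_3(5))$.

We have $\H^3(2J_2)\cong\bZ_{120}$ \cite{JFT}. A faithful $6$-dimensional representation of $2J_2$ restricts to three copies of the $2$-dimensional representation of $Q_8$, so its second Chern class generates $\H^3(Q_8)\cong\bZ_8$. Restriction to $Q_8$ is therefore injective on the $2$-part, and $o_2(C(\cl{5B}))=4$. Lemma~\ref{split}(1), with $e=1$, extends this to $N(\cl{5B})$.

The class $\cl{28A}$ powers to $\cl{7A}$ and $\cl{4B}$. A Sylow $2$-subgroup of $N(\cl{7A})=(7{:}3\times\mathrm{He}){:}2$ normalizes one of the seven subgroups of order $3$ in $7{:}3$. These centralize $\mathrm{He}$, so they have class $\cl{3A}$, and Proposition~\ref{fi} applies.

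For $(A_5\times A_{12}){:}2$ we use Lemma~\ref{split}(2), with $K$ acting on each factor as a transposition. The group $A_5K=S_5$ has Sylow $2$-subgroup $D_8$ and contains a square root of an element of class $\cl{2A}$, so $o_2(S_5)=2$. The group $A_{12}K$ normalizes a subgroup of order $3$ in $A_5$, so $o_2(A_{12}K)\le2$ by Proposition~\ref{fi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{orders}]
Only the $2$-parts for centralizers of elements of order at least $11$ remain.

The factor $M_{12}$ of $C(\cl{11A})$ centralizes an element of class $\cl{3A}$, and $\cl{88A}$ powers to $\cl{8B}$, so $o_2=2$. The groups $C(\cl{13A})$ and $C(\cl{13B})=13^{1+2}{:}2A_4$ have Sylow $2$-subgroups $SD_{16}$ and $Q_8$, and $o_2=4$ by Lemma~\ref{small}. For $17\times L_2(7)$ and $23\times S_4$ the Sylow $2$-subgroup is $D_8$. Its elements of order $4$ have class $\cl{4B}$ in the first case and $\cl{4A}$ in the second, as the power maps of $\cl{68A}$ and $\cl{92A}$ show. So $o_2=2$ and $o_2=1$ respectively. In all other cases the Sylow $2$-subgroup is elementary abelian of order at most $4$, and $o_2=1$.
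\end{proof}

\subsection{The largest gaugeable subgroups}\label{largest proof}

\begin{proof}[Proof of Theorem~\ref{largest}]
We know that $o(2.\bB)=8$ and $o(3.\Fi_{24})=6$. The group $2^2.\Es{:}2$ lies in $2.\bB$, so it has $o=4$ by Proposition~\ref{e6}. The group $S_3\times\Fi_{23}$ lies in $3.\Fi_{24}$, so it has $o_2\le2$. Its factor $\Fi_{23}$ lies in $2.\bB$ and has trivial Schur multiplier, so $o_3=1$ by Lemma~\ref{split}(1). Thus $k\omega^\natural$ vanishes on each group in the table.

Now let $H$ be a proper subgroup of $\bM$ with $|H|\ge|S_3\times\Fi_{23}|\approx2.45\times10^{19}$. It lies in one of the first six maximal subgroups of Theorem~\ref{orders}, and we consider these in turn.

If $H\subsetneq2.\bB$, then its image in $\bB$ is a proper subgroup larger than $\Fi_{23}$, and so lies in $2.\Es{:}2$ or $2^{1+22}.\Co_2$. Then $H$ is conjugate into $2^2.\Es{:}S_3$ or $C$.

If $H\subset C$, it has index less than $6\times10^6$, so its image in $\Co_1$ is $\Co_1$, $\Co_2$, $3.\Suz$ or $3.\Suz{:}2$. In the first case $H=C$, since $E$ is irreducible. In the last two cases $H$ contains an element of order $3$ and trace $0$, so $3\mid o(H)$. In the second case $H$ has index less than $60$ in $Q.\Co_2$. This group contains a conjugate of the group $X=R.U_6(2)$ from Proposition~\ref{e6}. Now $X$ is perfect, because $X/A$ is perfect and $X$ contains a Sylow $2$-subgroup of the perfect central extension $2^2.\Es$. Its only simple quotient is $U_6(2)$, of minimal permutation degree $672$. So $X$ has no proper subgroup of index less than $60$. Hence $X\subset H$ and $4\mid o(H)$.

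If $H\subset3.\Fi_{24}$, then $H$ contains $3.\Fi_{24}'$ or is conjugate to $S_3\times\Fi_{23}$.

If $H\subset2^2.\Es{:}S_3$, it has index less than $10^5$, so it contains $2^2.\Es$.

If $H\subset2^{10+16}.O_{10}^+(2)$, it has index at most $64$, so it is the whole group and $o(H)=8$.

If $H\subset2^{2+11+22}.(M_{24}\times S_3)$, it has index at most $2$, so $3\mid o(H)$.

In particular, the subgroups of order greater than $10^{22}$ are, up to conjugacy and in decreasing order of size, the following, where $Y=2^2.\Es$:
$$\begin{array}{c|ccccccccc}
H&\bM&2.\bB&C&3.\Fi_{24}&3.\Fi_{24}'&Y{:}S_3&Y{:}3&Y{:}2&Y\\ \hline
o(H)&24&8&24&6&6&12&12&4&4
\end{array}$$
This proves the theorem when $\gcd(k,24)>2$. The case analysis also shows that $o(H)$ does not divide $2$ unless $H$ is conjugate to $S_3\times\Fi_{23}$, which proves the remaining case.
\end{proof}

\subsection{Further remarks}\label{remarks}

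The analog of Theorem~\ref{largest} for odd $k$, and in particular for $V^\natural$ itself, is left open here. Transfer and $o(\bM)=24$ show that in this case a gaugeable subgroup has index divisible by $8$. One can do better.

\begin{proposition}
If $o(H)$ is odd, then $2^{11}$ divides $[\bM:H]$.
\end{proposition}

\begin{proof}
A subgroup $Q_8\subset Q$ lies over an anisotropic plane in $E$. By \eqref{weight}, all three involutions of this plane act anomalously on $V_\Lambda$. So on the plane $\omega_\Lambda$ is the second Chern class of the sum of the three nontrivial characters. On $Q_8$ that sum is the symmetric square of the $2$-dimensional representation, and its second Chern class is $4\in\bZ_8$. Thus $o(Q_8)=2$.

Conjugate a Sylow $2$-subgroup $P$ of $H$ into $C$. The image of $P\cap Q$ in $E$ contains no anisotropic plane, so it has a totally singular subspace of codimension at most $1$. Hence $|P\cap Q|\le2^{14}$ and $[PQ:P]\ge2^{11}$.
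\end{proof}

Theorem~\ref{orders} also shows that $o(C(p\cl A))=24/(p+1)$ for $p=2,3,5,11$ and $23$, while for $p=7$ the order is twice this number. We do not know a uniform proof of this pattern.

\end{document}
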